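\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Palais--Smale condition for fractional Schr\"odinger--Poisson--Slater equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that radial Palais--Smale sequences for the equation
\[
(-\Delta)^su+\omega u+(I_\alpha*u^2)u=f(u)\quad\text{in }\R^N,
\]
with $N\ge3$, $0<s\le1$ and $1<\alpha<N$, are bounded under an Ambrosetti--Rabinowitz condition with any exponent larger than $2(4s+\alpha)/(2s+\alpha)$. This threshold is optimal and replaces the usual exponent $4$. It settles the Palais--Smale problem for the radial Schr\"odinger--Poisson functional in $\R^3$ with power $3<q<4$. For that functional we also remove the symmetry, for nonnegative sequences and, if $q<10/3$, for all sequences. When $4s+\alpha<N$ we prove the Pohozaev identity for all radial eigenfunctions of the scaled problem, and we show that the first eigenfunctions are unbounded if $\alpha<2s$.
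\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about compactness for the equation
\begin{equation}\label{P}\tag{$\mathcal P$}
(-\Delta)^su+\omega u+(I_\alpha*u^2)u=f(u)\quad\text{in }\R^N,
\end{equation}
where $N\ge2$, $0<s\le1$, $N>2s$, $1<\alpha<N$, $\omega\ge0$, and $I_\alpha$ is the Riesz kernel. We write
\[
\phi_u=I_\alpha*u^2,\qquad K(u)=\|(-\Delta)^{s/2}u\|_2^2,\qquad D(u)=\int\phi_uu^2 .
\]
Let $\mathcal H$ be the Coulomb--Sobolev space with norm $\|u\|^2=K(u)+\omega\|u\|_2^2+D(u)^{1/2}$, and let $E$ be its subspace of radial functions. Weak solutions of \eqref{P} are the critical points of
\[
\Phi(u)=I(u)-\int F(u),\qquad I(u)=\frac12K(u)+\frac\omega2\|u\|_2^2+\frac14D(u),
\]
where $F(t)=\int_0^tf$. The relevant exponents are
\[
2^*_s=\frac{2N}{N-2s},\qquad p=2^*_{s,\alpha}=\frac{2(4s+\alpha)}{2s+\alpha},\qquad \theta=\frac{2s+\alpha}2,\qquad\sigma=4s+\alpha-N .
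\]
If $\omega=0$, both $I$ and $\int|u|^p$ are multiplied by $t^\sigma$ under the scaling $u_t=t^\theta u(t\,\cdot)$.

We use the following facts from \cite{BGMMV}. The space $E$ is reflexive and $\int|u|^p\le CI(u)$. If $\sigma\neq0$, then $E$ embeds compactly in $L^r$ for all $r$ near $p$, and for such $r$
\begin{equation}\label{emb}
\int|u|^r\le C\big(K(u)+D(u)\big)^{(r\theta-N)/\sigma},\qquad u\in E .
\end{equation}

For $f(t)=|t|^{q-2}t$ and $\sigma>0$, the functional $\Phi$ has the mountain pass geometry when $p<q\le 2^*_s$. The Coulomb term is quartic, however, so the argument of Ambrosetti and Rabinowitz bounds Palais--Smale sequences only if $q\ge4$. In the classical case $N=3$, $s=1$, $\alpha=2$ this leaves the range $3<q<4$. Solutions were found there by constrained minimisation \cite{Ruiz} and by the monotonicity trick of Struwe and Jeanjean \cite{Struwe,Jeanjean,AR,IR}. These methods produce special bounded sequences and say nothing about the others. Ianni and Ruiz \cite[Sections 1 and 3]{IR} record the boundedness of Palais--Smale sequences as unknown. Dutko, Mercuri and Tyler \cite[Section 1]{DMT} stress that the Palais--Smale condition is open even for constant coefficients and radial functions.

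The same obstacle limits the scaling-based critical point theory of Mercuri and Perera \cite{MP}. Gloss, Mercuri, Perera and Ribeiro \cite{GMPR} extended that theory to $0<s<1$, and left two problems. First, their superscaled and critical results require $2^*_s>4$, that is $N<4s$; an analogous restriction appears in \cite{MMP}. Second, they assume $\sigma>0$ throughout, because regularity and the Pohozaev identity are not available for $\sigma<0$. We address both problems.

\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

We write $f(t)=\lambda|t|^{p-2}t+g(t)$ with $\lambda\in\R$, and $G(t)=\int_0^tg$. We assume that $g\in C^1(\R)$ and that, for some $q>p$,
\begin{equation}\label{G}
0<qG(t)\le tg(t),\quad t^2|g'(t)|\le CG(t)\quad(t\ne0),\qquad G(t)\le C|t|^{2^*_s}\quad(|t|\ge1).
\end{equation}
This forces $\sigma>0$. It holds for every positive combination of powers with exponents in $(p,2^*_s]$. We denote the best Sobolev constant by $\mathbb S$.

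\begin{theorem}\label{T1}
Let $N\ge3$, $\lambda\in\R$, and assume \eqref{G}.
\begin{enumerate}
\item[(i)] Every Palais--Smale sequence for $\Phi$ in $E$ is bounded.
\item[(ii)] If $G(t)=o(|t|^{2^*_s})$ as $|t|\to\infty$, then $\Phi$ satisfies the $(PS)$ condition in $E$.
\item[(iii)] If $g(t)=g_0(t)+|t|^{2^*_s-2}t$, where $g_0$ is zero or as in (ii), then $\Phi$ satisfies $(PS)_c$ in $E$ for all $c<\frac sN\mathbb S^{N/2s}$.
\end{enumerate}
\end{theorem}

The condition $q>p$ is optimal. Indeed, let $\omega=0$ and let $u\ne0$ solve the scaled eigenvalue problem
\begin{equation}\label{NE}
(-\Delta)^su+\phi_uu=\lambda|u|^{p-2}u .
\end{equation}
Then the functions $u_t$ form an unbounded family of critical points at level zero. The theorem also answers the question in \cite{DMT}.

\begin{corollary}
For $N=3$, $s=1$, $\alpha=2$, $\omega\ge0$ and $f(t)=|t|^{q-2}t$, the functional $\Phi$ satisfies the $(PS)$ condition on radial functions for all $3<q<6$.
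\end{corollary}

\begin{remark}
The conditions $s>N/4$ and $q>4$ enter the proofs of \cite[Theorems 1.4, 1.6, 1.7 and 1.9]{GMPR} only through Lemmas 3.1 and 4.3 of that paper, which Theorem \ref{T1} replaces. These four theorems therefore hold for all $N\ge3$ with $\sigma>0$. In the first two, $g$ is then taken autonomous and subject to \eqref{G}.
\end{remark}

The next two results use no symmetry. They concern the classical case
\begin{equation}\label{cl}
N=3,\quad s=1,\quad\alpha=2,\quad f(t)=|t|^{q-2}t,\quad3<q<4 .
\end{equation}
Set $\cE(u)=\int\big(|\nabla u|^2+(\omega+\phi_u)u^2+|u|^q\big)$. Although $\Phi$ is unbounded below, $\Phi$ and its gradient together control $\cE$.

\begin{theorem}\label{T2}
Assume \eqref{cl} and let $\varepsilon>0$. There is $C$ such that
\[
\cE(u)\le C\big(1+\Phi(u)^++\|\Phi'(u)\|_{L^2}^{2+\varepsilon}\big)
\]
for all $u\in\mathcal H$ with $\Phi'(u)\in L^2(\R^3)$. If $q\ne10/3$, one can take $\varepsilon=0$.
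\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{cl}. A Palais--Smale sequence $(u_n)$ for $\Phi$ in $\mathcal H$ is bounded in either of the following cases:
\begin{enumerate}
\item[(i)] $q<10/3$;
\item[(ii)] the negative parts $u_n^-$ are bounded in $L^6$.
\end{enumerate}
In particular, if $|u|^q$ is replaced by $(u^+)^q$ in $\Phi$, all Palais--Smale sequences are bounded, for every $3<q<4$.
\end{theorem}

The last result concerns $\sigma<0$ and $\omega=0$. A \emph{first eigenfunction} is a minimiser of $pI(u)/\int|u|^p$ on $E\setminus\{0\}$. It exists by scaling and compactness, and it solves \eqref{NE} with $\lambda$ equal to the minimum $\lambda_1$.

\begin{theorem}\label{T4}
Let $\omega=0$ and $4s+\alpha<N$.
\begin{enumerate}
\item[(i)] Every solution $u\in E$ of \eqref{NE} satisfies the Pohozaev identity, and $pI(u)=\lambda\int|u|^p$.
\item[(ii)] If $\alpha<2s$, every first eigenfunction is unbounded near the origin.
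\end{enumerate}
\end{theorem}

Thus the identity sought in \cite{GMPR} is true, while the regularity from which it was to be derived is false in general. For $s=1$, part (ii) also shows that the $C^2$ regularity of radial minimisers stated in \cite[Theorem 5]{MMVS} fails at the origin for these parameters.

\begin{remark}
Theorem \ref{T1} does not cover $N=2$ or nonlinearities depending on $x$. We do not know whether nonradial sign-changing Palais--Smale sequences are bounded for $10/3\le q<4$.
\end{remark}

Theorems \ref{T1} and \ref{T4}(i) follow from a quantitative Pohozaev inequality valid for all almost critical points in $E$. It is proved in Section \ref{S2} by Nirenberg's difference quotients, taken along dilations. Theorem \ref{T4}(ii) uses a binding argument in the spirit of Lions \cite{Lions}.

Without symmetry the energy may be spread over a region too large for the global Pohozaev identity to be useful. In Section \ref{S5} we follow the stress tensor through the scales around a random point. The principle that the rank of a divergence-free matrix measure is bounded by its dimension comes from geometric measure theory, see \cite{Allard,ADHR}. The averaging over scales is in the spirit of \cite{HS}. The vector fields of Appendix~A are of a kind used for non-differentiability sets of Lipschitz maps \cite{ACP}. No theorem from these works is needed.

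\section{A Pohozaev inequality in fractional Coulomb--Sobolev spaces}\label{S2}

In this section either $g=0$ or \eqref{G} holds. Set
\[
\Pi(u)=\frac{N-2s}2K(u)+\frac{N\omega}2\|u\|_2^2+\frac{N+\alpha}4D(u)-N\int F(u).
\]
A direct computation gives
\begin{equation}\label{id}
\sigma\Phi(u)-\theta\Phi'(u)u+\Pi(u)=s\omega\|u\|_2^2+\theta\int\big(ug(u)-pG(u)\big).
\end{equation}

\begin{proposition}\label{poh}
Let $u\in E$ and $\epsilon=\|\Phi'(u)\|_{E^*}\le1$. Put
\[
\mathcal I=1+I(u)+\int G(u),\qquad\kappa=\Big(1+\int G(u)\Big)^{1/(N-1)} .
\]
Then $|\Pi(u)|\le C\kappa\,\mathcal I^{1/2}\epsilon^{2/3}$, with $C$ independent of $u$.
\end{proposition}

We need some preliminaries. For $u,v\in E$ and $w=v-u$, let
\[
Q=K(w)+\omega\|w\|_2^2+\int(\phi_u+\phi_v)w^2 .
\]
Since $w^2\le2u^2+2v^2$, we have $D(w)\le2Q$. Moreover,
\[
\int(\phi_vv-\phi_uu)w=\frac12\int(\phi_u+\phi_v)w^2+\frac12\int(\phi_v-\phi_u)(v^2-u^2),
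\]
and the last term is nonnegative. Hence
\begin{equation}\label{mon}
\big(I'(v)-I'(u)\big)w\ge\max\{K(w),Q/2\},\qquad\|w\|\le C(Q^{1/2}+Q^{1/4}).
\end{equation}
In particular $I$ is convex.

Write a radial function as $v(x)=|x|^{-(N-2s)/2}V(\log|x|)$. The Mellin transform diagonalises $K$ (see \cite{Herbst,Yafaev}), with symbol
\[
2^{2s}\,\big|\Gamma(\tfrac{N+2s}4+\tfrac{i\xi}2)\big|^2\big/\big|\Gamma(\tfrac{N-2s}4+\tfrac{i\xi}2)\big|^2\simeq(1+\xi^2)^s .
\]
Therefore
\begin{equation}\label{mellin}
K(v)\simeq\|V\|^2_{H^s(\R)},\qquad H(v):=\int\frac{v^2}{|x|^{2s}}=c\|V\|_2^2 .
\end{equation}

Finally, let $W(t)=|t|^{p-2}+1_{\{|t|\ge1\}}G(t)/t^2$. By \eqref{G}, the quotient $G(t)/|t|^q$ is nondecreasing in $|t|$ on each half-line. It follows that $|g(t)|\le CG(t)/|t|$, and that
\begin{equation}\label{fW}
|f'(t)|\le C\big(W(a)+W(b)\big)\quad\text{for $t$ between $a$ and $b$.}
\end{equation}

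\begin{lemma}\label{form}
For every $\eta>0$ there is $C_\eta$ such that, for all $u,v\in E$,
\[
\int W(u)v^2\le\eta\Big(K(v)+\int\phi_uv^2\Big)+C_\eta\kappa^{2s}H(v).
\]
\end{lemma}

\begin{proof}
Let $a\ge0$ be a radial weight and $A(t)=e^{2st}a(e^t)$, so that $\int av^2=c\int AV^2dt$. Let $m>\max\{1,1/2s\}$. On a unit interval $J$, the inequalities of H\"older, Gagliardo--Nirenberg and Young give
\begin{equation}\label{GN}
\int_JAV^2\le\eta\|V\|_{H^s(J)}^2+C_\eta\Big(\int_JA^m\Big)^{\frac{2s}{2sm-1}}\int_JV^2 .
\end{equation}

First take $a=|u|^{p-2}$ and $m=\theta/s$. Then $M_J:=\int_JA^m$ is comparable to $r^{2\theta-N}\int u^2$, where the integral is over the corresponding annulus and $r$ is its radius. Hence $|x|^{2s}\phi_u\ge cM_J$ on that annulus. The exponent in \eqref{GN} is $2s/(2s+\alpha-1)$, which is less than one because $\alpha>1$. So the last coefficient in \eqref{GN} is at most $\eta M_J+C_\eta'$.

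Next take $a=1_{\{|u|\ge1\}}G(u)/u^2$ and $m=N/2s$. Since $a\le C|u|^{2^*_s-2}$, we have $a^m\le CG(u)$. Thus $\int_JA^m\le C\int G(u)$, and the coefficient is at most $C_\eta\kappa^{2s}$.

Summing over the intervals $J$ and using \eqref{mellin} gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poh}]
For $|\tau|\le1$ let $v=u(e^\tau\cdot)$ and $w=v-u$. The logarithmic profiles $U$ of $u$ and $Y$ of $w$ satisfy $|\widehat Y(\xi)|\le C|\tau|(1+|\xi|)|\widehat U(\xi)|$. Splitting the frequencies at $|\xi|=R\kappa$, with $R\ge1$, gives
\[
\kappa^{2s}H(w)\le CR^{-2s}K(w)+CR^2\kappa^2\tau^2K(u).
\]
Apply Lemma \ref{form} with the weights $W(u)$ and $W(v)$, and take $R$ large. For every $\eta>0$ we obtain
\begin{equation}\label{Ww}
\int\big(W(u)+W(v)\big)w^2\le\eta Q+C_\eta\kappa^2\tau^2\mathcal I .
\end{equation}

By a change of variables,
\[
\Phi'(v)=\big(\Phi'(u)\big)(e^\tau\cdot)+(1-e^{-2s\tau})(-\Delta)^sv+(1-e^{\alpha\tau})\phi_vv .
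\]
Hence $|\Phi'(v)w|\le C\epsilon\|w\|+C|\tau|(\mathcal IQ)^{1/2}$. From \eqref{mon} and \eqref{fW} we get
\[
\tfrac12Q\le C\epsilon(Q^{1/2}+Q^{1/4})+C|\tau|(\mathcal IQ)^{1/2}+C\int\big(W(u)+W(v)\big)w^2 .
\]
By \eqref{Ww} and Young's inequality,
\[
Q+\epsilon\|w\|\le C\big(\kappa^2\tau^2\mathcal I+\epsilon^{4/3}\big).
\]

The convexity of $I$ and Taylor's formula for $F$ now give
\[
\Phi(v)-\Phi(u)\ge-\epsilon\|w\|-C\int\big(W(u)+W(v)\big)w^2\ge-C\big(\kappa^2\tau^2\mathcal I+\epsilon^{4/3}\big).
\]
On the other hand, each term of $\Phi$ is homogeneous under dilations, so
\[
\Phi(v)-\Phi(u)=-\tau\Pi(u)+O(\tau^2\mathcal I).
\]
Using both signs of $\tau$, we find
\[
|\Pi(u)|\le C\big(\kappa^2\mathcal I|\tau|+\epsilon^{4/3}/|\tau|\big).
\]
Choose $|\tau|=\epsilon^{2/3}\kappa^{-1}\mathcal I^{-1/2}$, or let $\tau\to0$ if $\epsilon=0$.
\end{proof}

\section{Compactness for superscaled and critical problems}

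\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $(u_n)$ be a $(PS)_c$ sequence, and let $\mathcal I_n$ and $\kappa_n$ be as in Proposition \ref{poh}. Since $N\ge3$, we have $\kappa_n\le\mathcal I_n^{1/2}$, so $\Pi(u_n)=o(\mathcal I_n)$. Also $\Phi'(u_n)u_n=o(\mathcal I_n)$. If $\mathcal I_n\to\infty$ along a subsequence, then \eqref{id} and \eqref{G} give
\[
\theta(q-p)\int G(u_n)=o(\mathcal I_n).
\]
Take $r<p$ close to $p$. Then $|t|^p\le|t|^r+CG(t)$, and the exponent in \eqref{emb} is less than one. Hence $\int|u_n|^p=o(\mathcal I_n)$. Thus $I(u_n)=\Phi(u_n)+\int F(u_n)=o(\mathcal I_n)$, which contradicts the definition of $\mathcal I_n$.

(ii) Along a subsequence, $w_n=u_n-u\to0$ weakly in $E$, strongly in $L^p$ and almost everywhere. Then
\begin{equation}\label{conv}
\big(I'(u_n)-I'(u)\big)w_n=\int\big(f(u_n)-f(u)\big)w_n+o(1).
\end{equation}
For every $\eta>0$ we have $|f(t)|\le C_\eta|t|^{p-1}+\eta|t|^{2^*_s-1}$. So the right-hand side tends to zero, and $w_n\to0$ in $E$ by \eqref{mon}.

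(iii) We may assume $\int|w_n|^{2^*_s}\to b$. By the Brezis--Lieb lemma, the right-hand side of \eqref{conv} tends to $b$. If $b=0$, we conclude as in (ii). Otherwise \eqref{mon} gives $\mathbb Sb^{2/2^*_s}\le b$, that is $b\ge\mathbb S^{N/2s}$. Since $\Pi(u_n)\to0$, identity \eqref{id} yields
\[
\sigma c\ge\theta\Big(1-\frac p{2^*_s}\Big)b=\frac{s\sigma}Nb .
\]
Hence $c\ge\frac sN\mathbb S^{N/2s}$, contrary to the assumption.
\end{proof}

\section{Eigenfunctions in the case $4s+\alpha<N$}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Proposition \ref{poh} with $g=0$ and $\epsilon=0$ gives $\Pi(u)=0$. Then \eqref{id} gives $\sigma\Phi(u)=0$.

(ii) Let $\lambda=\lambda_1$, so that $\Phi\ge0$ on $E$. Let $u$ be a first eigenfunction. Replacing $u$ by $|u|$, we may assume $u\ge0$. Put $v=u_t$, which is also a first eigenfunction.

Since $\alpha<2s$, we have $p>3$. Integrating $(x+y)^{p-2}\ge x^{p-2}+y^{p-2}$ over $[0,a]\times[0,b]$ gives
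\[
(a+b)^p\ge a^p+b^p+p\,(a^{p-1}b+ab^{p-1}).
\]
By the Cauchy--Schwarz inequality, $\int(I_\alpha*uv)\,uv\le\int\phi_uv^2$. Expand $\Phi(u+v)$, and use $\Phi(u)=\Phi(v)=0$ together with the equations for $u$ and $v$. We obtain
\begin{equation}\label{bind}
0\le\Phi(u+u_t)\le-\int u\,(-\Delta)^su_t+\frac32\int\phi_uu_t^2\qquad\text{for all }t>0 .
\end{equation}

Suppose that $u$ is bounded near the origin. Since $s>1/2$, \eqref{mellin} gives $u\le C(1+|x|)^{-(N-2s)/2}$. Write $(-\Delta)^su=au$, with $a=\lambda u^{p-2}-\phi_u$. As $p>2^*_s$ and $N-2s-\alpha>2s$, we have $|a|\le C(1+|x|)^{-2s-\delta}$ for some $\delta>0$. In particular $au\in L^{2N/(N+2s)}$, and so $u=I_{2s}*(au)$.

For $b>2s$ with $b\ne N$ one has
\[
I_{2s}*(1+|\cdot|)^{-b}\le C(1+|x|)^{2s-\min\{b,N\}} .
\]
After finitely many iterations we get $u\le C(1+|x|)^{2s-N}$. Thus $u\in L^2$, $|a|\le C(1+|x|)^{-4s}$, and $au\in L^1$.

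The Kelvin transform $\tilde u(x)=|x|^{2s-N}u(x/|x|^2)$ satisfies $\tilde u=I_{2s}*(\tilde a\tilde u)$, where $\tilde a(x)=|x|^{-4s}a(x/|x|^2)$ is bounded. Its value at the origin is a positive multiple of $\int au$. Both $u$ and $\tilde u$ are continuous, nonnegative, nontrivial and in $L^2$. Since $((-\Delta)^s+c)^{-1}$ has a positive kernel for $c>0$, both are positive everywhere. Hence $u(0)\int au>0$.

As $t\to\infty$, it follows that
\[
\int u\,(-\Delta)^su_t=t^{\theta+2s-N}\Big(u(0)\int au+o(1)\Big),\qquad\int\phi_uu_t^2\le Ct^{2\theta-N}.
\]
Since $\theta<2s$, this contradicts \eqref{bind}.
\end{proof}

\section{Compactness without symmetry}\label{S5}

From now on \eqref{cl} holds. Put $\rho=u^2$, $\phi=\phi_u$, and
\begin{gather*}
\mu=|\nabla u|^2+(\omega+\phi)\rho+|u|^q,\qquad\mathcal N=\mu-2|u|^q,\\
\mathcal L=\tfrac12|\nabla u|^2+\tfrac12(\omega+\phi)\rho-\tfrac1q|u|^q,\qquad e=\mathcal L-\tfrac14\phi\rho .
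\end{gather*}
Thus $\cE=\int\mu$ and $\Phi(u)=\int e$. We identify densities with measures. We shall use
\begin{equation}\label{basic}
\int|u|^3\le\cE,\qquad\|\phi\|_\infty\le C\cE^{2/3}.
\end{equation}
The first bound is Lions' inequality, obtained by testing $-\Delta\phi=u^2$ with $|u|$. For the second, Hardy's inequality and $\rho(B_t)\le C(tD(u))^{1/2}$ give $\phi\le Cr\cE+C(\cE/r)^{1/2}$ for all $r>0$.

We prove Theorem \ref{T2} by contradiction. Suppose there is a sequence $u=u_n$ such that, with $\zeta=\Phi'(u)$,
\[
\cE\to\infty,\qquad\Phi(u)^+=o(\cE),\qquad\|\zeta\|_2^{2+\varepsilon}=o(\cE).
\]
We omit the index $n$. Constants do not depend on it, and limits refer to $n\to\infty$.

By the equation, $u\in H^2_{\rm loc}$ and $\mathcal N=\frac12\Delta\rho+\zeta u$. Let $T=\mathcal L\,\Id-\nabla u\otimes\nabla u$. Testing the equation with $X\cdot\nabla u$ gives
\begin{equation}\label{bal}
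\int T:DX+\frac14\iint\rho(y)\rho(y')\,\nabla I_2(y-y')\cdot\big(X(y)-X(y')\big)=-\int\zeta\,X\cdot\nabla u
\end{equation}
for compactly supported Lipschitz fields $X$. By Hardy's inequality and approximation, it also holds for the decaying fields used below.

\subsection{The stress tensor at a given scale}

Let $P_r(z)=\pi^{-2}r(r^2+|z|^2)^{-2}$ be the Poisson kernel. For a density $w$ we write $w(z,r)=P_r*w(z)$. We have
\[
P_r*P_t=P_{r+t},\qquad r^k|D^kP_r|\le C_kP_r,\qquad I_2=\int_0^\infty rP_r\,dr .
\]
Also $P_t(z+y)\simeq P_r(z)$ when $t\simeq r$ and $|y|\le Mr$, with constants depending on $M$.

Let $\bar\ell=\min\{\cE,(\cE/\|\zeta\|_2^2)^{1/4}\}$, so that $\bar\ell\to\infty$. Since $\int_0^\infty r\|\rho(\cdot,r)\|_2^2\,dr=D(u)/4$, we can choose $\ell\in[\bar\ell^{1/2},\bar\ell]$ with
\begin{equation}\label{ell}
\ell^2\|\rho(\cdot,\ell)\|_2^2+\ell^2\|\zeta\|_2^2=o(\cE).
\end{equation}
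If $\varepsilon>0$, then moreover $\log\ell\ge c\log\cE$. For $j\ge0$ set $r_j=2^{-j}\ell$ and
\[
\mathcal K_j=-\frac16\int_0^{2r_j}t^3D^2P_t\,dt,\qquad\mathcal C_j=\frac12\mathcal K_j-\frac14(\tr\mathcal K_j)\Id .
\]
The same integral over $(0,\infty)$ equals $\frac12I_2(z)(\Id-z\otimes z/|z|^2)$, for which the corresponding matrix $\mathcal C$ is $\frac14z\otimes\nabla I_2$. Therefore
\begin{equation}\label{ker}
|\mathcal C_j(z)|\le C\min\{I_2(z),r_j^3|z|^{-4}\},\qquad|\mathcal C_j(z)-\tfrac14z\otimes\nabla I_2(z)|\le C/r_j .
\end{equation}
Using $\Delta P_t=-\partial_t^2P_t$ and integrating by parts in $t$, we also find
\begin{equation}\label{trace}
-Cr_j^2P_{r_j}\le\tr\mathcal K_j\le I_2 .
\end{equation}

We define the stress at level $j$ and its defect by
\[
T_j=T+\rho\,(\mathcal C_j*\rho),\qquad d_j=\rho\,\Big(\frac{r_j}{r_j^2+|\cdot|^2}*\rho\Big)+r_j|\zeta||\nabla u| .
\]
They satisfy
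\[
|T_j|\le C\mu,\qquad|T_j-T_{j+1}|\le Cd_j,\qquad\sum_j\int d_j\le C\cE .
\]
Suppose that $r_j^k|D^k\varphi|\le P_{r_j}(z-\cdot)$ for $k\le2$. We claim that
\begin{equation}\label{div}
\Big|\int T_j\nabla\varphi\Big|\le Cr_j^{-1}d_j(z,r_j).
\end{equation}
To see this, take for $X$ in \eqref{bal} the product of $\varphi$ and a constant vector. For pairs with $|y-y'|\le r_j$, use Taylor's formula and the second bound in \eqref{ker}. For the other pairs, estimate $X(y)$ and $X(y')$ separately and use the first bound.

\subsection{Averages around a random point}

Let $x$ be a random point with law $\mu/\cE$. Let $\xi_0,\xi_1,\dots$ be independent of $x$ and of each other, with $\xi_i$ of density $P_{r_{i+1}}$. Set
\[
Z_j=x+\sum_{i\ge j}\xi_i .
\]
Then $Z_j-x$ has density $P_{r_j}$, and $Z_j\to x$ almost surely. Let $\EE_j$ denote conditional expectation given $Z_0,\dots,Z_j$, and put $\mu_j=\mu(Z_j,r_j)$. If a density $w$ vanishes a.e.\ where $\mu$ does, then
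\[
\av w_j:=\frac{w(Z_j,r_j)}{\mu_j}=\EE_j\frac{w(x)}{\mu(x)}
\]
is a martingale converging to $w(x)/\mu(x)$. We write ``w.h.p.''\ for ``outside an event whose probability tends to zero''.

For $j\ge1$, the conditional density of $Z_j$ given $(x,Z_0)$ is
\begin{equation}\label{bridge}
\frac{P_{r_j}(y-x)P_{\ell-r_j}(Z_0-y)}{P_\ell(Z_0-x)}\le C\Big(1+\frac{|Z_0-x|}\ell\Big)^4P_{r_j}(y-x).
\end{equation}
So $|Z_j-x|/r_j$ is tight for any level $j$ that is a function of $(x,Z_0)$.

We shall follow the quantities
\begin{gather*}
h_j=\av\rho_j,\qquad m_j=r_j^2\mu_j,\qquad A_j=\av{T_j}_j,\\
\chi_j=\min\{1,\ \EE_j|A_{j+1}-A_j|+\av{d_j}_j\}.
\end{gather*}
Since $\EE\,m_jh_j^2=r_j^2\|\rho(\cdot,r_j)\|_2^2/\cE$, we have
\begin{equation}\label{theta}
\EE\sum_jm_jh_j^2\le C,\qquad\EE\,m_0h_0^2\to0 .
\end{equation}

\begin{lemma}\label{inv}
We have $\EE\sum_j\chi_j^2\le C$. If $|y-Z_j|\le Mr_j$ and $r_j\le t\le2r_j$, then at the point $(y,t)$
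\begin{align*}
r_j|A_j\nabla\mu|+r_j^2|A_jD^2\mu|&\le C_M\mu_j\chi_j,\\
r_j^2|D^2\rho-h_jD^2\mu|&\le C_M\mu_j\,\EE_j|h_{j+1}-h_j| .
\end{align*}
\end{lemma}

\begin{proof}
The $A_j$ are bounded, and $|\EE_jA_{j+1}-A_j|\le C\av{d_j}_j$. Since $\EE\sum\av{d_j}_j\le C$, summing the increments of $|A_j|^2$ gives the first claim.

Given $Z_0,\dots,Z_j$, the density of $Z_{j+1}$ is $P_{r_{j+1}}(Z_j-z)\mu(z,r_{j+1})/\mu_j$. Differentiating $w(\cdot,t)=P_{t-r_{j+1}}*w(\cdot,r_{j+1})$, we get for any constant $c$
\[
r_j^k\,|D^kw(y,t)-c\,D^k\mu(y,t)|\le C_{M,k}\,\mu_j\,\EE_j|\av w_{j+1}-c| .
\]
The choice $w=\rho$, $c=h_j$ gives the second estimate. For the first, take $w=T_j$ and $c=A_j$, and apply \eqref{div} with $\varphi$ a multiple of $P_t(y-\cdot)$ or of one of its first derivatives. When $\chi_j=1$, the first estimate follows directly from the kernel bounds.
\end{proof}

Write $A_j=\mathcal M_j\Id+S_j$, where
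\[
\mathcal M_j=\av{\mathcal L-\tfrac14\rho\,(\tr\mathcal K_j*\rho)}_j,\qquad S_j=\av{\tfrac12\rho\,(\mathcal K_j*\rho)-\nabla u\otimes\nabla u}_j .
\]
Let $\nu_j$ be the largest eigenvalue of $S_j$. Put
\[
\beta=\frac{4(q-3)}{q-2}\in(0,2),\qquad L=\frac{q-2}{4q},\qquad k=\begin{cases}2&\text{if }\beta\le1,\\3&\text{if }\beta>1.\end{cases}
\]
Note that $\beta=1$ means $q=10/3$. Fix $\delta>0$ with $20\delta\le\beta L$ and, if $\beta>1$, also $20\delta\le(\beta-1)L$.

\begin{lemma}\label{alg}
There is $\chi_*\in(0,1)$ such that the following hold whenever $|\av{\mathcal N}_j|\le\chi_*$.
\begin{enumerate}
\item[(i)] If $\nu_j\ge0$ or $\av e_j\le\delta$, the largest eigenvalue of $A_j$ is at least $\delta$.
\item[(ii)] If $\nu_j\le\delta$, $\av e_j\le\delta$ and $\chi_j\le\chi_*$, then $A_j$ has $k$ eigenvalues that are at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to errors $O(\chi_*)$, we have $\av{|u|^q}_j=1/2$ and $\av{\mathcal L}_j=L$. Moreover,
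\[
\tr A_j=\mathcal M_j+\av{2\mathcal L-|\nabla u|^2}_j,\qquad4e=|\nabla u|^2+\omega\rho+(1-4/q)|u|^q+\mathcal N .
\]
Together with \eqref{trace}, this gives
\[
\tr A_j\ge\mathcal M_j+\beta L-4\av e_j-C\chi_*,\qquad\av e_j\le\mathcal M_j\le L+C\chi_*+C\av{d_j}_j .
\]
Let $a_1\ge a_2\ge a_3$ be the eigenvalues of $A_j$, so that $a_1=\mathcal M_j+\nu_j$. Then $3a_1\ge\beta L-3\av e_j-C\chi_*$. If $\nu_j\ge0$, then $\av e_j\le a_1$. This proves (i).

In case (ii) we have $a_2\le a_1\le\mathcal M_j+\delta$. Hence
\[
a_2+a_3\ge\beta L-5\delta-C\chi_*,\qquad a_3\ge(\beta-1)L-6\delta-C\chi_* ,
\]
and (ii) follows.
\end{proof}

By \eqref{ell} and \eqref{theta}, we can choose integers $\Lambda=\Lambda_n\to\infty$ so slowly that
\[
\Lambda\le\ell,\qquad\Lambda^{\Lambda+11}\,\EE\,m_0h_0^2\to0,\qquad\Lambda\ell^2\|\zeta\|_2^2=o(\cE).
\]
Let $m_*(y)=\ell^2\mu(y,\ell)$ and
\[
R_i(y)=\sup\{0<r\le\ell:\ \mu(B_r(y))\ge\Lambda^im_*(y)\,r\},\qquad\sup\emptyset=0 .
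\]
For a given $i$, put $\tau=\Lambda^im_*(x)$. Let $j_*$ be the largest $j$ with $r_j\ge R_i(x)$, and $j_*=\infty$ if $R_i(x)=0$. Summing over dyadic annuli gives
\begin{equation}\label{below}
\bar m_j:=r_j^2\mu(x,r_j)\le C\tau\qquad\text{for }j\le j_* .
\end{equation}
The next lemma says that the average stress vanishes where the linear density of $\mu$ first becomes large. It is proved in Appendix~A.

\begin{lemma}\label{conc}
One can choose $i=i_n\in\{2,\dots,\Lambda\}$ so that, w.h.p., either $j_*=\infty$ or $|A_{j_*}|<\delta$.
\end{lemma}

We fix this $i$. Let $J$ be the first $j\ge0$ with $r_j<\Lambda h_0^{1/2}$; it is a function of $Z_0$. By the maximal inequality for nonnegative martingales, the choice of $\Lambda$ and \eqref{bridge}, the following hold w.h.p.:
\begin{equation}\label{good}
\begin{gathered}
h_j\le\Lambda h_0\ \text{ and }\ \ell^2\av{\zeta^2}_j\le\Lambda^{-1}\ \text{ for all }j,\qquad\tau\le\Lambda^{-10}h_0^{-2},\\
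\Lambda^{-1}\le P_{r_J}(x-\cdot)/P_{r_J}(Z_J-\cdot)\le\Lambda .
\end{gathered}
\end{equation}
Since $\mathcal N=\frac12\Delta\rho+\zeta u$, we then have for $j<J$
\[
|\av{\mathcal N}_j|\le Ch_j/r_j^2+r_j^2\av{\zeta^2}_j\le C/\Lambda .
\]
So Lemma \ref{alg} applies at all levels $j<J$. Combined with Lemma \ref{conc}, it shows that w.h.p.
\begin{equation}\label{stop}
j_*<J\quad\Longrightarrow\quad\nu_{j_*}<0\ \text{ and }\ \av e_{j_*}>\delta .
\end{equation}

Let $U$ be the event that $\av e_j\le\delta$ for all $j$. Our aim is to prove $\PP(U)\to0$.

\begin{lemma}\label{nu}
On $U$ we have, w.h.p., $\nu_j\le\delta$ for all $j$.
\end{lemma}

\begin{proof}
Let $j_1$ be the first $j$ such that $\nu_j>\delta$ and $\av e_l\le\delta$ for all $l\le j$. Let $j_2$ be the first $j>j_1$ with $\nu_j\le0$. It suffices to show that $\PP(j_1<\infty)\to0$.

Let $v_j$ be a unit eigenvector of $S_j$ for $\nu_j$, chosen as a function of $Z_j$. Then $\nu_j\le\EE_j\nu_{j+1}+\EE_jY_j$, where
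\[
Y_j=-\frac{\rho(x)}{12\mu(x)}\int_{r_j}^{2r_j}t^3\,\partial_{v_j}^2\rho(x,t)\,dt .
\]
We have
\[
|Y_j|\le Cy_j,\qquad y_j:=\frac{\rho(x)}{\mu(x)}\int_{r_j}^{2r_j}t\rho(x,t)\,dt,\qquad\sum_jy_j\le1 .
\]
For fixed $n$, dominated convergence gives $\EE\,\nu_j^+\to0$ as $j\to\infty$. Hence, by optional stopping,
\[
\delta\,\PP(j_1<\infty)\le\EE\sum_{j_1\le j<j_2}|Y_j| .
\]
The sum is bounded, so we may assume \eqref{good} and \eqref{stop}. Since $Z_j-x$ is independent of $x$, the levels with $|Z_j-x|>Mr_j$ contribute at most $C/M$ to the expectation.

If $j_*<J$, then \eqref{stop} shows that every level in the sum satisfies $j<j_*$. If $j_*\ge J$, the levels $j\ge J$ are negligible, as we now check. With $r=r_J$ we have
\[
\int_0^{2r}tP_t(z)\,dt\le Cr^3P_r(z)\big(|z|^{-1}+r^{-1}\big).
\]
Integrating by parts with $\operatorname{div}(z/|z|)=2/|z|$, we get
\[
\int_0^{2r}t\rho(x,t)\,dt\le Cr^3\big(\rho(x,r)\mu(x,r)\big)^{1/2}+Cr^2\rho(x,r).
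\]
By \eqref{good}, $\rho(x)/\mu(x)\le\Lambda h_0$ and $\rho(x,r)\le\Lambda^3h_0\,\mu(x,r)$. Using \eqref{below} and $r<\Lambda h_0^{1/2}$, we conclude that
\[
\sum_{j\ge J}y_j\le C\Lambda^4\tau h_0^2\le C\Lambda^{-6}.
\]

There remain the levels with $j<\min\{j_*,J\}$, $\nu_j>0$ and $|Z_j-x|\le Mr_j$. At these levels $v_j$ is an eigenvector of $A_j$, with eigenvalue at least $\delta$ by Lemma \ref{alg}(i). So Lemma \ref{inv} gives
\[
|Y_j|\le C_M\frac{\rho(x)}{\mu(x)}\,m_j\big(h_j\chi_j+\EE_j|h_{j+1}-h_j|\big).
\]
Also, by \eqref{below} and \eqref{good}, the event
\[
F_j=\{m_j\le C_M\Lambda^{-10}h_0^{-2},\ h_j\le\Lambda h_0\}
\]
holds. This event is determined by $Z_0,\dots,Z_j$.

The process $\tilde h_j=\min\{h_j/h_0,\Lambda\}$ is a supermartingale with values in $[0,\Lambda]$, so $\EE\sum|\tilde h_{j+1}-\tilde h_j|^2\le\Lambda^2$. On $F_j$,
\[
\EE_j|h_{j+1}-h_j|=2\,\EE_j(h_{j+1}-h_j)^-\le2h_0\,\EE_j|\tilde h_{j+1}-\tilde h_j| .
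\]
Conditioning replaces $\rho(x)/\mu(x)$ by $h_j$. By the Cauchy--Schwarz inequality and \eqref{theta}, the remaining levels contribute at most
\[
C_M\Lambda^{-5}\Big(\EE\sum m_jh_j^2\Big)^{1/2}\Big(\EE\sum\big(\Lambda^2\chi_j^2+|\tilde h_{j+1}-\tilde h_j|^2\big)\Big)^{1/2}\le C_M\Lambda^{-4}.
\]
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T2}]
We compare two estimates for $\bar m_0/\bar m_J$ on $U$. By \eqref{stop}, on $U$ we have $j_*\ge J$ w.h.p.

\emph{Step 1: an upper bound.} On $U$, martingale convergence gives $e(x)\le\delta\mu(x)$. Since $e\ge\frac14\mu-(\frac14+\frac1q)|u|^q$, it follows that $|u(x)|^q\ge\mu(x)/4$. For $\eta>0$, \eqref{basic} then gives
\[
\PP\big(U\cap\{|u(x)|\le2\eta\}\big)\le4(2\eta)^{q-3}.
\]
Let $v=(|u|-\eta)^+$, $r=r_J$ and $\psi=(1+|\cdot-Z_J|^2/r^2)^{-1}$. On the event $h_J\le\Lambda h_0$ and for large $n$, we have
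\[
\av{v^2}_J\le\min\{h_J,\eta^{2-q}\}\le r^2 .
\]
Here the last inequality follows from the definition of $J$ if $J\ge1$, and from $r=\ell\to\infty$ if $J=0$. Since $\psi^2=\pi^2r^3P_r(Z_J-\cdot)$, the Sobolev inequality at scale $r$ gives, on this event,
\[
\EE_J\frac{\psi(x)^{q-2}v(x)^q}{\mu(x)}=\frac{\int(\psi v)^q}{\pi^2r^3\mu_J}\le Cr^{3-q/2}(r^3\mu_J)^{q/2-1}=C\big(r^{4-\beta}m_J\big)^{q/2-1}.
\]
By \eqref{bridge}, $\psi(x)$ is bounded below in probability. On $U\cap\{|u(x)|>2\eta\}$ we have $v(x)^q\ge2^{-q-2}\mu(x)$. As $\eta$ is arbitrary, we conclude that $r^{4-\beta}m_J\ge\Lambda^{-1}$ on $U$, w.h.p.

By \eqref{below}, \eqref{good} and the definition of $J$, we now have on $U$, w.h.p.,
\[
\Lambda^{-2}r_J^{\beta-4}\le\bar m_J\le C\tau,\qquad\bar m_0\le\tau\le\Lambda^{-6}r_J^{-4}.
\]
These inequalities force $r_J\le1$. Together with $\bar m_J\le C\cE/r_J$ and $\Lambda\le\ell\le\cE$, they give
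\begin{equation}\label{upper}
\log_2\ell\le J\le C\log\cE,\qquad\log_2\frac{\bar m_0}{\bar m_J}\le\beta\log_2\frac1{r_J}=\beta J-\beta\log_2\ell .
\end{equation}

\emph{Step 2: a lower bound.} For every $j\ge1$ we have $\bar m_{j-1}\ge\bar m_j/2$, because $t^3P_t$ increases with $t$. Let $\eta,M>0$. We claim that there is $\chi'\in(0,\chi_*]$ such that
\begin{equation}\label{grow}
\bar m_{j-1}\ge2^{k-1-\eta}\,\bar m_j
\end{equation}
whenever $|Z_j-x|\le Mr_j$, $\chi_j\le\chi'$, and $A_j$ has $k$ eigenvalues that are at least $\delta$.

Otherwise, take a sequence of counterexamples with $\chi_j\to0$, and consider the positive harmonic functions
\[
(y,t)\mapsto\mu(x+r_jy,r_jt)/\mu(x,r_j)
\]
on the upper half-space. By Harnack's inequality, a subsequence converges to a positive harmonic function $w$ with $w(0,1)=1$. By Lemma \ref{inv}, the derivatives of $w$ in $k$ orthonormal horizontal directions vanish on an open set, and hence everywhere. So $w$ is a positive harmonic function on $\R^{3-k}\times(0,\infty)$. Its Poisson representation shows that $t^{3-k}w(0,t)$ is nondecreasing. Thus $\bar m_{j-1}/\bar m_j\to4w(0,2)\ge2^{k-1}$, which proves the claim.

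By \eqref{bridge} we can choose $M$ such that, with probability at least $1-\eta$, at most $\eta J$ levels $1\le j<J$ have $|Z_j-x|>Mr_j$. By Lemma \ref{inv}, the expected number of levels with $\chi_j>\chi'$ is bounded, while $J\to\infty$ on $U$ by \eqref{upper}. At all other levels $1\le j<J$, Lemmas \ref{nu} and \ref{alg}(ii) give \eqref{grow} on $U$, w.h.p. Therefore
\begin{equation}\label{lower}
\log_2\frac{\bar m_0}{\bar m_J}\ge(k-1-C\eta)J
\end{equation}
on a part of $U$ of probability at least $\PP(U)-\eta-o(1)$.

\emph{Step 3: conclusion.} If $\beta\ne1$, then $\beta<k-1$. If $\beta=1$, then $\varepsilon>0$, so $\log\ell\ge c\log\cE\ge c'J$. In both cases \eqref{upper} and \eqref{lower} are incompatible for small $\eta$. Hence $\PP(U)\to0$.

Stop the bounded martingale $\av e_j$ when it first exceeds $\delta$. This gives
\[
\frac{\Phi(u)}{\cE}=\EE\frac{e(x)}{\mu(x)}\ge\delta\,\big(1-\PP(U)\big)-\PP(U)\to\delta ,
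\]
which contradicts $\Phi(u)^+=o(\cE)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose $\cE=\cE(u_n)\to\infty$, and omit the index $n$. Since $H^1\hookrightarrow\mathcal H$, we may assume that $\xi=\Phi'(u)$ satisfies $\|\xi\|_{H^{-1}}\le1$. Let
\[
\Omega=\cE^{2(q-2)/(6-q)}\ \text{ in case (i)},\qquad\Omega=\cE^{2/3}\ \text{ in case (ii)}.
\]
In both cases $\cE^{2/3}\le\Omega\le\cE^{1-c}$ for some $c>0$. The function $w=(-\Delta+\Omega)^{-1}\xi$ satisfies $\|\nabla w\|_2^2+\Omega\|w\|_2^2\le1$. We claim that
\begin{equation}\label{uw}
\big\||u|^{q-2}w\big\|_2\le C\Omega^{1/2}.
\end{equation}

In case (i), H\"older's inequality and interpolation bound the left-hand side by
\[
C\|u\|_6^{q-2}\|w\|_2^{(4-q)/2}\|\nabla w\|_2^{(q-2)/2}\le C\cE^{(q-2)/2}\Omega^{-(4-q)/4}=C\Omega^{1/2}.
\]

In case (ii), let $r=\Omega^{-1/2}$ and $V(y)=r^{2/(q-2)}u(x_0+ry)$, where $x_0$ is arbitrary. By \eqref{basic},
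\[
-\Delta V+bV=|V|^{q-2}V+\xi'\quad\text{in }B_3,\qquad\|b\|_\infty+\|\xi'\|_{H^{-1}(B_3)}+\|V^-\|_6\le C .
\]
Test this equation with $\varphi^m$, where $\varphi$ is a cutoff function and $m$ is large. We get
\[
\int|V|^{q-1}\varphi^m\le C+C\int|V|\varphi^{m-2},
\]
so $V$ is bounded in $L^{q-1}(B_2)$. Hence $|V|^{q-2}$ is bounded in a Lebesgue space of exponent $(q-1)/(q-2)>3/2$. Next test with $\varphi^2V$, where $\varphi$ is now supported in $B_2$. The term $\int|V|^{q-2}(\varphi V)^2$ can be absorbed, and we obtain $\|V\|_{L^6(B_1)}\le C$. Since $3(q-2)<6$, scaling back gives
\[
\int_{B_r(x_0)}|u|^{2(q-2)}w^2\le C\Omega\int_{B_r(x_0)}\big(|\nabla w|^2+\Omega w^2\big).
\]
Summing over a covering with bounded overlap proves \eqref{uw}.

Now $\tilde u=u-w$ satisfies
\[
\Phi'(\tilde u)=(\Omega-\omega-\phi_u)w+(\phi_{\tilde u}-\phi_u)\tilde u+f(u)-f(\tilde u).
\]
By the Hardy--Littlewood--Sobolev inequality and \eqref{basic},
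\[
\|(\phi_{\tilde u}-\phi_u)\tilde u\|_2\le C\|w\|_2\|u+\tilde u\|_3\|\tilde u\|_3\le C\Omega^{-1/2}\cE^{2/3}.
\]
Together with \eqref{basic} and \eqref{uw}, this gives $\|\Phi'(\tilde u)\|_2\le C\Omega^{1/2}$. Since $w$ is bounded in $H^1$, we also have $\cE(\tilde u)=(1+o(1))\cE$ and $\Phi(\tilde u)=o(\cE)$. For small $\varepsilon$ this contradicts Theorem \ref{T2}.

Finally, let $(u_n)$ be a Palais--Smale sequence for the functional with $(u^+)^q$. Testing with $u_n^-$ shows that $u_n^-\to0$ in $\mathcal H$. So $(u_n)$ is a Palais--Smale sequence for $\Phi$, and (ii) applies.
\end{proof}

\appendix
\section{Appendix: The stress at a scale of concentration}

\begin{proof}[Proof of Lemma \ref{conc}]
For $2\le i\le\Lambda$, define the density
\[
b_i(y)=\mu(y)1_{\{R_{i-1}(y)>0=R_{i+1}(y)\}}+\rho(y)\int_{R_{i+1}(y)\le|z|<R_{i-1}(y)}I_2(z)\rho(y-z)\,dz+\ell|\zeta||\nabla u|(y).
\]
In the first two terms, each point and each pair is counted for at most two values of $i$. By \eqref{ell} we can therefore choose $i$ so that $b=b_i$ satisfies $\int b=o(\cE)$. The Besicovitch maximal inequality then shows that
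\[
\eta(x):=\sup_{t>0}\frac{b(B_t(x))}{\mu(B_t(x))}\to0\quad\text{in probability.}
\]

Suppose $j_*<\infty$ and let $r=r_{j_*}$. By tightness we may assume $|Z_{j_*}-x|\le Mr$ with $M$ fixed. Since $\mu(B_{2\ell}(y))\le C\ell\,m_*(y)$ for all $y$, the definition of $R_i$ gives
\begin{equation}\label{lin}
r\le C\Lambda^{-2}\ell,\qquad\mu(B_r(x))\ge\tau r/2,\qquad\mu(B_t(x))\le C\tau t\quad(r\le t\le2\ell).
\end{equation}
Hence $\mu_{j_*}\ge c_M\tau r^{-2}$. For large $M'$, let $B=B_{M'r}(x)$. The region outside $\frac12B$ contributes at most $C\tau r^{-2}\big((M')^{-3}+\Lambda^{-2}\big)$ to $\mu_{j_*}$. It is therefore enough to prove the following. For fixed $M'$, and for $\varphi$ supported in $B$ with $|\varphi|+r|\nabla\varphi|\le1$,
\begin{equation}\label{goal}
\Big|\int\varphi\,T_{j_*}\Big|\le C\Delta,\qquad\Delta:=\Lambda^{-1}\mu(3B)+b(3B).
\end{equation}
Indeed, $\Delta\le C(\Lambda^{-1}+\eta(x))\tau r$. From here on, constants may depend on $M'$.

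Let $y\in2B$. For large $n$, the ratio $m_*(y)/m_*(x)$ lies in $[1/2,2]$. So \eqref{lin} gives
\[
R_{i-1}(y)\ge\Lambda r/4,\qquad R_{i+1}(y)<r .
\]
Let $O$ be the union of the open balls with centre $y\in2B$ and radius $R_{i+1}(y)>0$. Each of these balls lies in $3B$, and its measure is at least $\Lambda\tau/2$ times its radius. Hence all these radii are at most $Cr/\Lambda$. By Vitali's lemma, $O$ is covered by balls whose radii add up to at most $Cr/\Lambda$.

Fix indices $a,c\in\{1,2,3\}$. Let $O_a$ be the projection of $O$ on the $a$-th axis, and let $\mathbf e_c$ be the $c$-th basis vector. We use \eqref{bal} with
\[
X(y)=\varphi(y)\,\gamma(y_a)\,\mathbf e_c,\qquad\gamma(t)=|O_a\cap(-\infty,t)| .
\]
Then $0\le\gamma\le Cr/\Lambda$ and $|DX|\le C$. The right-hand side of \eqref{bal} is $O(\Delta)$.

We have $\gamma'(y_a)=1$ on $O$, and $\mu\le b$ on $B\setminus O$. Hence
\[
\int T:DX=\int\varphi\,T_{ac}+O(\Delta).
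\]

In the double integral of \eqref{bal}, put $z=y-y'$. The pairs with $|z|>r$ contribute $O(\Delta)$, because $|X|\le Cr/\Lambda$ and $|\nabla I_2|\le I_2/r$ there. Among the pairs with $|z|\le r$, only those with $y\in2B$ contribute. Those with $|z|\ge R_{i+1}(y)$ are controlled by $b$. If $|z|<R_{i+1}(y)$, then $\gamma(y_a)-\gamma(y_a')=z_a$, and so
\[
X(y)-X(y')=\big(\varphi(y)z_a+O(|z|/\Lambda)\big)\mathbf e_c .
\]
Thus the Coulomb term in \eqref{bal} equals
\[
\int\varphi(y)\rho(y)\int_{|z|<R_{i+1}(y)}\tfrac14z_a\,\partial_cI_2(z)\,\rho(y-z)\,dz\,dy+O(\Delta).
\]

This differs from $\int\varphi\rho\,(\mathcal C_{j_*}*\rho)_{ac}$ by $O(\Delta)$, as we see from \eqref{ker} in three ranges. For $|z|<R_{i+1}(y)$, the two kernels differ by at most $C/r\le CI_2/\Lambda$. The range $R_{i+1}(y)\le|z|<R_{i-1}(y)$ is controlled by $b$. For $|z|\ge R_{i-1}(y)$ we have $|\mathcal C_{j_*}|\le C\Lambda^{-3}I_2$. This proves \eqref{goal}.
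\end{proof}

\end{document}
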